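# A short proof of Cramér-type moderate deviations for Studentized two-sample U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Shao and Zhou (2016) proved a Cramér-type moderate deviation theorem for Studentized two-sample $U$-statistics of arbitrary order. We give a short proof of their theorem, with the same conditions and the same error bound. Apart from the Hoeffding decomposition, it uses only the classical Berry–Esseen theorem and Bonami's inequality for Rademacher polynomials. The sample is cut into a fixed number of groups, so that every remainder term misses one group. A pigeonhole argument then replaces the randomized concentration inequality of earlier work. We also correct a misprinted exponent in the published range of the theorem, and show by an example that the correction is needed.

## 1. Introduction

The $U$-statistics of Hoeffding (1948) and their two-sample versions include the difference of two means and the Mann–Whitney statistic. Their variance is seldom known, so in practice they are Studentized by the jackknife. Large-scale multiple testing requires very small $p$-values for such statistics. What matters there is the relative error of the normal approximation, and a Cramér-type moderate deviation theorem bounds this error.

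For self-normalized sums, such theorems were proved under finite moment conditions by Shao (1999) and Jing, Shao and Wang (2003). Lai, Shao and Wang (2011) treated Studentized one-sample $U$-statistics of order two. Shao and Zhou (2016) reached all orders through a general theorem on self-normalized processes. That theorem rests on a randomized concentration inequality, proved by Stein's method, which refines one of Chen and Shao (2007). Chang, Shao and Zhou (2016), hereafter CSZ, carried the theory over to two samples.

More recently, Wu et al. (2026) obtained high dimensional versions by reduction to moderate deviation theorems for self-normalized sums. Their statements for $U$-statistics give convergence of the ratio of tail probabilities, without a rate. Jing et al. (2026) obtained optimal bounds on the absolute error for Studentized $U$-statistics of order two by Fourier methods.

In this paper we prove the main theorem of CSZ directly. We compare the Studentized statistic with a single sum $S$ of bounded independent variables. The two tail events can differ only when $S$ is close to zero on the scale of the remainder. If the kernel has $m$ arguments and the sample is cut into $m+1$ groups, then each term of the remainder misses a group. Hence the remainder is dominated by finitely many pieces, each independent of a whole group. Conditionally on the observations outside that group the piece is a constant, and the Berry–Esseen theorem bounds the chance that $S$ is so small. No moderate deviation theorem for self-normalized sums is assumed.

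Section 2 states the theorem and the example concerning its range. Section 3 compares the argument with earlier ones and credits the ideas it borrows. The proofs are collected in the Appendix.

## 2. Moderate deviations for Studentized U-statistics

We write $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$, and $\Phi$ is the standard normal distribution function. The $L^k(\mathbb P)$ norm is $\|\cdot\|_k$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the cardinality of a set.

### 2.1. Studentized two-sample U-statistics

Consider two independent i.i.d. samples $X_1,\dots,X_{n_1}$ and $Y_1,\dots,Y_{n_2}$. List them together as $Z_1,\dots,Z_N$, where $N=n_1+n_2$. Let the kernel $h(u_1,\dots,u_{s_1};w_1,\dots,w_{s_2})$ be symmetric within each of its two sets of arguments.

Let $\mathcal T$ be the family of index sets that contain $s_1$ indices of the first sample and $s_2$ of the second. For $T\in\mathcal T$, let $h(Z_T)$ be the corresponding value of the kernel, and put
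$$
\theta=\mathbb E h(Z_T),\qquad v_h^2=\operatorname{var}h(Z_T).
$$
For $i\in T$ in the $\ell$th sample, define
$$
h_\ell(Z_i)=\mathbb E\{h(Z_T)\mid Z_i\},\qquad \sigma_\ell^2=\operatorname{var}h_\ell(Z_i),\qquad v_{\ell,p}=\|h_\ell(Z_i)-\theta\|_p .
$$
As in CSZ, $\sigma_1$ and $\sigma_2$ are positive. Set $\bar n=(n_1,n_2)$ and
$$
\sigma^2=\sigma_1^2+\sigma_2^2,\qquad \sigma_{\bar n}^2=s_1^2\sigma_1^2/n_1+s_2^2\sigma_2^2/n_2 .
$$

The statistic $U_{\bar n}$ is the average of $h(Z_T)$ over $\mathcal T$. Let $q_i$ be the average over those $T$ that contain $i$. Within each sample, the mean of the $q_i$ is $U_{\bar n}$. Let $\widehat\sigma_\ell^2$ be the sample variance, with divisor $n_\ell-1$, of the $q_i$ in the $\ell$th sample. The Studentized statistic is
$$
\widehat U_{\bar n}=(U_{\bar n}-\theta)/\widehat\sigma_{\bar n},\qquad \widehat\sigma_{\bar n}^2=s_1^2\widehat\sigma_1^2/n_1+s_2^2\widehat\sigma_2^2/n_2 .
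$$
It may be given any value when $\widehat\sigma_{\bar n}=0$.

### 2.2. Moderate deviations for $\widehat U_{\bar n}$

The condition on the kernel is that, for some $c_0\ge1$ and $\kappa\ge0$ and all arguments,
$$
\{h(\mathbf u;\mathbf w)-\theta\}^2\le c_0\Big[\kappa\sigma^2+\sum_{i=1}^{s_1}\{h_1(u_i)-\theta\}^2+\sum_{j=1}^{s_2}\{h_2(w_j)-\theta\}^2\Big]. \tag{2.1}
$$
Put $s=s_1\vee s_2$, $n=n_1\wedge n_2$, $a_s=\max(c_0\kappa,c_0+s)$ and
$$
\nu=\frac{n_1+n_2}{n_1n_2},\qquad \lambda_{\bar n}=v_h\Big(\frac{n_1+n_2}{\sigma_1^2n_2+\sigma_2^2n_1}\Big)^{1/2}.
$$
The error term is
$$
\varepsilon_x=\sum_{\ell=1}^2\frac{v_{\ell,p}^p(1+x)^p}{\sigma_\ell^p\,n_\ell^{p/2-1}}+(a_s^{1/2}+\lambda_{\bar n})(1+x)^3\nu^{1/2}.
$$

**Theorem 2.1** (CSZ, Theorem 2.2). *Suppose that (2.1) holds and that $v_{1,p},v_{2,p}<\infty$ for some $2<p\le3$. There are constants $C,c>0$, independent of $n_1$ and $n_2$, such that*
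$$
\left|\frac{\mathbb P(\widehat U_{\bar n}\ge x)}{1-\Phi(x)}-1\right|\le C\varepsilon_x \tag{2.2}
$$
*whenever*
$$
0\le x\le c\min\Big\{\frac{\sigma_1}{v_{1,p}}n_1^{1/2-1/p},\ \frac{\sigma_2}{v_{2,p}}n_2^{1/2-1/p},\ (a_s\nu)^{-1/6}\Big\}. \tag{2.3}
$$
*In particular, as $n\to\infty$ the ratio in (2.2) tends to 1 uniformly in $x\in[0,o(n^{1/2-1/p}))$.*

The proof also identifies the constants. The constant $C$ depends only on $s$, and (2.2) holds for every $x\ge0$ with $\varepsilon_x\le c_1$, where $c_1>0$ depends only on $s$. The constant $c$ depends only on $s$ and on an upper bound for either $\sigma/(\sigma_1\wedge\sigma_2)$ or $(n_1+n_2)/n$. Nothing is assumed about $n_1/n_2$.

### 2.3. Two-sample t-statistic

The range printed in CSZ has $n_\ell^{p/2-1}$ where (2.3) has $n_\ell^{1/2-1/p}$. This is a misprint, since their Theorems 2.1 and 2.3 and the last assertion of their Theorem 2.2 all use the exponent $1/2-1/p$.

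For $p=3$ the two ranges agree up to the choice of $c$, because $\nu^{-1/6}\le n_\ell^{1/6}$. For $p<3$, the bound (2.2) fails in the printed range, already for the $t$-statistic.

**Proposition 2.2.** *Let $2<p<3$, $h(u;w)=u-w$ and $n_1=n_2=n$. There are fixed distributions with finite $p$th moments, and numbers $\delta>0$ and $0<\gamma<(p/2-1)\wedge(1/6)$, such that for all large $n$,*
$$
\mathbb P(\widehat U_{\bar n}\ge n^\gamma)\ge\exp(n^\delta)\{1-\Phi(n^\gamma)\}.
$$

Here (2.1) holds with $c_0=2$ and $\kappa=0$. The point $x=n^\gamma$ eventually lies in the printed range, whatever the value of $c$, while $\varepsilon_x$ grows at most polynomially in $n$.

## 3. Discussion

The closest earlier argument is that of Shao and Zhou (2016), which CSZ extend. It needs the randomized concentration inequality, and estimates of how the remainders change when one observation is left out. It also needs a separate proposition for the event that the self-normalizer is far from 1, and a separate theorem for $0\le x\le1$. This comparison is based on that paper and on the main text of CSZ, not on their supplement.

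Three features of the present proof remove these steps.

- Grouping reduces randomized concentration to conditioning.
- The jackknife standard deviation is treated as the norm of a vector and is never expanded. One moment inequality then controls the numerator and the denominator together.
- Large observations and the fluctuation of the self-normalizer become two more remainder terms. One argument then gives the upper and lower bounds, for small and large $x$ alike.

Several ingredients are borrowed. The conjugate measure is a truncated form of the one in Jing, Shao and Wang (2003) and Shao and Zhou (2016). The former paper also removes large observations by the Cauchy–Schwarz inequality. Conditioning on everything outside a block is familiar from Fourier proofs of Berry–Esseen bounds, such as those of Bentkus and Götze (1996) and Bentkus, Jing and Zhou (2009). Symmetrization followed by Bonami's inequality is standard for degenerate $U$-statistics [de la Peña and Giné (1999)]. Placing an independent copy in the normalizer follows Panchenko (2003). The moment recursion in Lemma A.1 is of the kind used by Janson, Oleszkiewicz and Ruciński (2004). We have not seen the pigeonhole step used for this problem.

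The second-order expansion for the $t$-statistic and the multiple testing results in CSZ are separate theorems, and we do not reprove them.

## Appendix: Proofs

We use two classical inequalities.

*Berry–Esseen theorem* [Petrov (1995), Chapter 5]. If the $u_i$ are independent and centered, and $B^2=\sum\mathbb Eu_i^2>0$, then for an absolute constant $C$,
$$
\sup_t\Big|\mathbb P\Big(\sum u_i\le tB\Big)-\Phi(t)\Big|\le CB^{-3}\sum\mathbb E|u_i|^3 .
$$

*Bonami's inequality* [Bonami (1970)]. Let the $e_i$ be independent symmetric signs and $e_I=\prod_{i\in I}e_i$. For real numbers $\alpha_I$ and $k\ge2$,
$$
\Big\|\sum_I\alpha_Ie_I\Big\|_k^2\le\sum_I(k-1)^{|I|}\alpha_I^2 .
$$

In Sections A.1–A.3, the constants $C,C_1,C_2$ and those in $O(\cdot)$ depend only on $s$. We fix $x\ge0$, write $y=1+x$ and $\varepsilon=\varepsilon_x$, and assume that $\varepsilon\le c_1$ for a sufficiently small $c_1=c_1(s)$. In particular $\nu\le c_1^2$, so both samples are large.

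Replacing $h$ by $(h-\theta)/\sigma_{\bar n}$, we may take $\theta=0$ and $\sigma_{\bar n}=1$. Then $\nu v_h^2\le\lambda_{\bar n}^2$. We drop the subscript $\bar n$ from $U$, $\widehat U$, $\widehat\sigma$ and $\lambda$.

### A.1. Linearization

For $i$ in the $\ell$th sample, let
$$
\pi_i=s_\ell/n_\ell,\qquad g_i=h_\ell(Z_i),\qquad \xi_i=\pi_ig_i,\qquad \widehat\xi_i=(1-1/n_\ell)^{-1/2}\pi_i(q_i-U).
$$
Put $W=\sum\xi_i$ and $V^2=\sum\xi_i^2$. Then
$$
\mathbb EV^2=1,\qquad \widehat\sigma^2=\sum\widehat\xi_i^{\,2},\qquad \pi_i\le s\nu,\qquad \sum\pi_i^2\le s^2\nu .
$$

Below, $I$ ranges over the nonempty subsets of members of $\mathcal T$, so that $|I|\le m:=s_1+s_2$. The Hoeffding decomposition is
$$
h(Z_T)=\sum_{I\subset T}h_I,\qquad h_I=\sum_{J\subset I}(-1)^{|I\setminus J|}\,\mathbb E\{h(Z_T)\mid Z_J\}.
$$
The term $h_I$ is a function of $Z_I$ that does not depend on the choice of $T\supset I$. It integrates to zero in each argument, and $h_{\{i\}}=g_i$. Orthogonality gives the first two bounds below. Jensen's inequality and (2.1) give the third:
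$$
\mathbb Eh_I^2\le v_h^2,\qquad \sigma^2\le v_h^2,\qquad h_I^2\le Ca_s\Big(\sigma^2+\sum_{i\in I}g_i^2\Big). \tag{A.1}
$$

Let $\rho_J$ be the proportion of members of $\mathcal T$ that contain $J$. Then $\rho_{\{i\}}=\pi_i$ and $\rho_J\le\pi_J:=\prod_{i\in J}\pi_i$. Moreover,
$$
U=\sum_I\rho_Ih_I,\qquad \pi_i(q_i-U)=\sum_I(\rho_{I\cup\{i\}}-\pi_i\rho_I)h_I .
$$
Collect all the linearization errors in one vector,
$$
F=\big(U-W,\ y(\widehat\xi_1-\xi_1),\dots,y(\widehat\xi_N-\xi_N)\big)=\sum_I\beta_Ih_I .
$$
By the preceding formulas, the nonrandom vectors $\beta_I=(\beta_{0,I},\dots,\beta_{N,I})$ satisfy, for $1\le i\le N$,
$$
|\beta_{0,I}|\le\pi_I\mathbf 1\{|I|\ge2\},\qquad |\beta_{i,\{i\}}|\le Cy\pi_i^2,\qquad |\beta_{i,I}|\le Cy\pi_{I\cup\{i\}}\quad(I\ne\{i\}). \tag{A.2}
$$

Now partition $\{1,\dots,N\}$ into groups $G_0,\dots,G_m$, each containing at least a fraction $1/(2m+2)$ of each sample. Every $I$ misses some group. Let $\mathcal I_j$ consist of the sets $I$ for which $G_j$ is the first group missed, and define
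$$
F_j=\sum_{I\in\mathcal I_j}\beta_Ih_I,\qquad V_j^2=\sum_{i\notin G_j}\xi_i^2,\qquad R_j=\frac{y|F_j|}{1+V_j},\qquad R=2\sum_{j=0}^mR_j .
$$
Thus *$R_j$ depends only on the observations outside $G_j$*. Since $F=\sum F_j$ and $V_j\le V$, the triangle inequality gives
$$
|U-W|+y|\widehat\sigma-V|\le2|F|\le R(1+V)/y. \tag{A.3}
$$

**Lemma A.1.** *Let $k=2\lceil y^2\rceil$. Then $\|R_j\|_k\le C\varepsilon$ for each $j$.*

*Proof.* Note that $2y^2\le k\le4y^2$ and $k\nu\le ka_s\nu\le4\varepsilon^2\le1$. In this proof, sums over $I$ are restricted to $\mathcal I_j$.

Let $Z'$ be an independent copy of $Z=(Z_1,\dots,Z_N)$, and let primes mark the quantities computed from it. Put
$$
h_I^*=\sum_{J\subset I}(-1)^{|J|}h_I(Z'_J,Z_{I\setminus J}),\qquad F^*=\sum_I\beta_Ih_I^*,\qquad H^2=1+V_j^2+V_j'^2 .
$$
Then $\mathbb E(F^*\mid Z)=F_j$ and $\mathbb E(H^2\mid Z)\le2(1+V_j)^2$. The conditional Cauchy–Schwarz and Jensen inequalities give
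$$
\|R_j\|_k\le\sqrt2\,y\,\big\||F^*|/H\big\|_k. \tag{A.4}
$$

Exchanging $Z_i$ and $Z_i'$ changes the sign of $h_I^*$ when $i\in I$. It leaves $H$ and the other $h_I^*$ unchanged. So in (A.4) we may replace $F^*$ by $\sum_Ie_I\beta_Ih_I^*$, with signs $e_i$ independent of $(Z,Z')$.

Fix $(Z,Z')$ and apply Bonami's inequality to each coordinate of this vector. In coordinate $i\ge1$, treat the sets that contain $i$ separately and drop their common factor $e_i$. The triangle inequality in $L^{k/2}$ then gives
$$
\Big(\mathbb E_e\Big|\sum_Ie_I\beta_Ih_I^*\Big|^k\Big)^{2/k}\le2\sum_Ih_I^{*2}\sum_{i=0}^Nk^{|I\setminus\{i\}|}\beta_{i,I}^2 .
$$
By (A.2), $y^2\le k$ and $k\nu\le1$, the inner sum is at most $Ck^{|I|}\pi_I^2$ if $|I|\ge2$, and at most $Ck^2\nu\pi_I^2$ if $|I|=1$. In both cases it is at most $Ck^2\nu\,\omega_I$, where $\omega_I=\nu^{1-|I|}\pi_I^2$. Since $\sum\pi_i^2\le s^2\nu$, these weights satisfy
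$$
\sum_{I\ni i}\omega_I\le C\pi_i^2,\qquad \sum_I\omega_I\le C\nu. \tag{A.5}
$$

By (A.1), $h_I^{*2}\le C_1a_s\{\sigma^2+\sum_{i\in I}(g_i^2+g_i'^2)\}$. Put $Q_I=\omega_I\min(h_I^{*2},C_1a_s\sigma^2)$ and $Q=\sum_IQ_I$. Then (A.5) gives $\sum_I\omega_Ih_I^{*2}\le Q+Ca_sH^2$. As $H\ge1$, we obtain
$$
\|R_j\|_k^2\le Cy^2k^2\nu\,(\|Q\|_{k/2}+a_s). \tag{A.6}
$$

It remains to bound $Q$. By (A.1) and (A.5), $\mathbb EQ\le C\lambda^2$, and $\sum_{I\ni i}Q_I\le Ca_s\nu\lambda^2$ for every $i$. Expand $Q^{r+1}=\sum Q_{I_1}\cdots Q_{I_r}Q$. In the last factor, the terms with $I$ disjoint from $I_1\cup\dots\cup I_r$ are independent of $Q_{I_1}\cdots Q_{I_r}$. The other terms add up to at most $Crma_s\nu\lambda^2$. Therefore
$$
\mathbb EQ^{r+1}\le C\lambda^2(1+ra_s\nu)\,\mathbb EQ^r\le C\lambda^2\,\mathbb EQ^r,\qquad 0\le r<k/2 .
$$
Hence $\|Q\|_{k/2}\le C\lambda^2$, and (A.6) completes the proof. ∎

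### A.2. The conjugate measure

Let
$$
\tau=x/y,\qquad \eta_i=y\xi_i\mathbf 1\{|y\xi_i|\le1\},\qquad b_i=y^2\mathbb E\xi_i^2,\qquad \delta_i=\mathbb E|y\xi_i|^p .
$$
Then $\sum b_i=y^2$. Also $\sum\delta_i\le\varepsilon$, because $s_\ell\sigma_\ell n_\ell^{-1/2}\le\sigma_{\bar n}=1$. Since $\mathbb E\xi_i=0$, $2<p\le3$ and $\delta_i\le1$,
$$
\max\big\{|\mathbb E\eta_i|,\ |\mathbb E\eta_i^2-b_i|,\ \mathbb E|\eta_i|^3,\ \mathbb P(|y\xi_i|>1),\ b_i^{3/2}\big\}\le\delta_i. \tag{A.7}
$$
The sum with which we compare $\widehat U$ is
$$
S=\sum_iS_i,\qquad S_i=\eta_i-\tau(\eta_i^2+b_i)/2 .
$$

Define $\widetilde{\mathbb P}$ by $d\widetilde{\mathbb P}/d\mathbb P=e^{\tau S}/\mathbb Ee^{\tau S}$. This density is a product $\prod_if_i(Z_i)$ of probability densities, so the observations remain independent under $\widetilde{\mathbb P}$. From (A.7) and the expansion $e^{u-u^2/2}=1+u+O(|u|^3)$ for $|u|\le1$,
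$$
\mathbb Ee^{\tau S}=e^{-x^2/2}\{1+O(\varepsilon)\},\qquad f_i=1+\tau\eta_i+O(|\eta_i|^3+\delta_i). \tag{A.8}
$$
It follows that
$$
\widetilde{\mathbb E}\eta_i=\tau b_i+O(\delta_i),\qquad \widetilde{\mathbb E}\eta_i^2=b_i+O(\delta_i),\qquad \widetilde{\mathbb E}|\eta_i|^3+\widetilde{\mathbb P}(|y\xi_i|>1)=O(\delta_i). \tag{A.9}
$$
Hence $\widetilde{\mathbb E}S_i=O(\delta_i)$, $\widetilde{\mathbb E}S_i^2=b_i+O(\delta_i)$ and $\widetilde{\mathbb E}|S_i|^3=O(\delta_i)$.

Let $G$ be one of the groups or the whole index set, and let $B_G^2=\sum_{i\in G}b_i$. Then $B_G^2\ge y^2/(2m+2)$. The Berry–Esseen theorem, with a correction of order $\varepsilon$ to the mean and the variance, gives
$$
\sup_t\Big|\widetilde{\mathbb P}\Big(\sum_{i\in G}S_i\le t\Big)-\Phi(t/B_G)\Big|\le C\varepsilon/y. \tag{A.10}
$$

**Lemma A.2.** (i) *$\mathbb P(S\ge0)=\{1-\Phi(x)\}\{1+O(\varepsilon)\}$.*

(ii) *If $\Delta\ge0$ depends only on the observations outside one group, then*
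$$
\mathbb P(|S\wedge1|\le\Delta)\le C\{1-\Phi(x)\}\big(\widetilde{\mathbb E}e^{\Delta}-1+\varepsilon\big).
$$

*Proof.* For any event $A$ we have $\mathbb P(A)=\mathbb Ee^{\tau S}\cdot\widetilde{\mathbb E}(e^{-\tau S}\mathbf 1_A)$. Recall also that $e^{x^2/2}\{1-\Phi(x)\}\ge1/(Cy)$.

(i) The function $e^{-\tau t}\mathbf 1\{t\ge0\}$ has total variation at most 2. So (A.10) gives
$$
\widetilde{\mathbb E}\big(e^{-\tau S}\mathbf 1\{S\ge0\}\big)=\int_0^\infty e^{-xt}\,d\Phi(t)+O(\varepsilon/y)=e^{x^2/2}\{1-\Phi(x)\}\{1+O(\varepsilon)\}.
$$
Now use (A.8).

(ii) Let $A=\{|S\wedge1|\le\Delta\}$. Under $\widetilde{\mathbb P}$, condition on the observations outside the group. This fixes $\Delta$. By (A.10), $S$ then falls in any interval of length $u$ with probability at most $C(u+\varepsilon)/y$.

If $\Delta<1$, then $A=\{|S|\le\Delta\}$, and the conditional mean of $e^{-\tau S}\mathbf 1_A$ is at most $C(\Delta+\varepsilon)/y$.

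If $\Delta\ge1$, then $A=\{S\ge-\Delta\}$, and the conditional mean is at most $Ce^\Delta/y$. This is trivial for $x\le1$. For $x>1$ we have $\tau>1/2$, and it follows by cutting $[-\Delta,\infty)$ into unit intervals.

In both cases the bound is at most $C(e^\Delta-1+\varepsilon)/y$. Take expectations and use (A.8). ∎

Two more remainders account for the truncation and for the fluctuation of $V$. For an index set $G$, let
$$
K_G=\sum_{i\in G}\mathbf 1\{|y\xi_i|>1\},\qquad M_G=\sum_{i\in G}(\eta_i^2-b_i).
$$
Write $K$ and $M$ when $G$ is the whole index set, and put $\psi(u)=|u|\wedge u^2$.

**Lemma A.3.** *Let $t>0$, and let $\Delta$ be one of $K_G$, $\psi(M_G)$ and $R_j\wedge1$. Then both $\mathbb Ee^{t\Delta}$ and $\widetilde{\mathbb E}e^{t\Delta}$ are at most $1+C_t\varepsilon$, where $C_t$ depends only on $s$ and $t$.*

*Proof.* Let $L$ be $K_G$ or $M_G$. Its summands are independent and bounded by 1. By (A.7) and (A.9), the $i$th summand has mean and second moment $O(\delta_i)$ under both measures. So under both measures the mean of $e^{\pm tL}$ is at most $\prod(1+C_t\delta_i)\le1+C_t\varepsilon$. The first two cases follow, because $\psi(K_G)=K_G$ and $e^{t\psi(u)}-1\le C_t(\cosh tu-1)$.

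For the third case it suffices to show that $R_j$ has mean $O(\varepsilon)$ under both measures. Under $\mathbb P$ this follows from Lemma A.1. By (A.8) and (A.9), $\mathbb Ef_i^2=\widetilde{\mathbb E}f_i\le1+b_i+C\delta_i$, so $\mathbb E(d\widetilde{\mathbb P}/d\mathbb P)^2\le Ce^{y^2}$. The Cauchy–Schwarz inequality and Lemma A.1 then give
$$
\widetilde{\mathbb E}R_j\le\big(\widetilde{\mathbb E}R_j^{k/2}\big)^{2/k}\le(Ce^{y^2})^{1/k}\|R_j\|_k\le C\varepsilon. \qquad\blacksquare
$$

### A.3. Proof of Theorem 2.1

**Step 1: An exceptional event.** Let
$$
E=\{R\le1/4,\ K\le y^2/16,\ \psi(M)\le y^2/16\}.
$$
By Lemma A.1 and Markov's inequality, $\mathbb P(R>1/4)\le(C\varepsilon)^k\le C\varepsilon e^{-y^2}$, since $k-1\ge y^2$ and $c_1$ is small. By Lemma A.3 with $t=16$, each of the other two conditions fails with probability at most $C\varepsilon/(e^{y^2}-1)$. Hence
$$
\mathbb P(E^c)\le C\varepsilon\{1-\Phi(x)\}. \tag{A.11}
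$$

**Step 2: A deterministic comparison.** We claim that on $E$, if exactly one of the events $\{\widehat U\ge x\}$ and $\{S\ge0\}$ occurs, then
$$
|S\wedge1|\le3R+4K+\psi(M). \tag{A.12}
$$

Let $\overline W=y^{-1}\sum\eta_i$ and $\overline V=y^{-1}(\sum\eta_i^2)^{1/2}$. These equal $W$ and $V$ when $K=0$. We have
$$
S=y(\overline W-x\overline V)-xy(\overline V-1)^2/2,\qquad \overline V^2-1=M/y^2 .
$$
Since $(\overline V-1)^2\le\psi(\overline V^2-1)\le\psi(M)/y^2$, it follows that
$$
y(\overline W-x\overline V)-\psi(M)\le S\le y(\overline W-x\overline V). \tag{A.13}
$$
On $E$ the same bound gives $|\overline V-1|\le1/4$. So $V\ge\overline V\ge3/4$, and (A.3) gives $\widehat\sigma\ge V-(1+V)/4>0$. Thus $\widehat U\ge x$ is equivalent to $U\ge x\widehat\sigma$. Also by (A.3),
$$
|(U-x\widehat\sigma)-(W-xV)|\le R(1+V)/y. \tag{A.14}
$$

Suppose first that $K=0$, so that $V\le2$. By (A.13) and (A.14), $S$ differs from $y(U-x\widehat\sigma)$ by at most $3R+\psi(M)$. One of these two numbers is negative and the other is nonnegative, so (A.12) holds.

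Suppose next that $K\ge1$. If $S\ge0$, then (A.12) is trivial. Otherwise $\widehat U\ge x$, and (A.14) gives
$$
W\ge zV-R/y,\qquad\text{where } z=x-R/y .
$$
Here $y\ge4\sqrt K\ge4$, so $z\ge y/2\ge\sqrt K$. Two applications of the Cauchy–Schwarz inequality give
$$
W-\overline W\le\sqrt K\,(V^2-\overline V^2)^{1/2}\le zV-(z^2-K)^{1/2}\,\overline V .
$$
Therefore $\overline W\ge(z-K/z)\overline V-R/y$. Since $\overline V\le2$ and $y/z\le2$, this yields $y(\overline W-x\overline V)\ge-3R-4K$. Now (A.13) gives (A.12).

**Step 3: The pigeonhole argument.** Let $\mathcal D$ consist of the $3(m+1)$ variables
$$
R_j\wedge1,\qquad K_{G_j},\qquad \psi(M_{G_j}),\qquad 0\le j\le m .
$$
Each of them depends only on the observations outside some group. We have $R=2\sum R_j$, $K=\sum K_{G_j}$ and $\psi(M)\le(m+1)^2\max_j\psi(M_{G_j})$. Also $R_j\le1$ on $E$. So on $E$ the right side of (A.12) is at most $C_2\max_{\Delta\in\mathcal D}\Delta$.

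By (A.11), Lemma A.2(ii) and Lemma A.3,
$$
|\mathbb P(\widehat U\ge x)-\mathbb P(S\ge0)|\le\mathbb P(E^c)+\sum_{\Delta\in\mathcal D}\mathbb P(|S\wedge1|\le C_2\Delta)\le C\varepsilon\{1-\Phi(x)\}.
$$
Together with Lemma A.2(i), this proves (2.2) whenever $\varepsilon_x\le c_1$.

**Step 4: The range.** If $x\le1$ and $\varepsilon_x>c_1$, then (2.2) is trivial, because the ratio is at most $1/\{1-\Phi(1)\}$.

If $x\ge1$ satisfies (2.3) with $c\le1$, then $\varepsilon_x\le16c^2+8c^3(1+\lambda a_s^{-1/2})$. Taking expectations in (2.1) gives $v_h^2\le(1+s)a_s\sigma^2$, and hence
$$
\frac{\lambda^2}{a_s}\le(1+s)\min\Big\{\frac{\sigma^2}{\sigma_1^2\wedge\sigma_2^2},\ \frac{n_1+n_2}{n}\Big\}.
$$
So $\varepsilon_x\le c_1$ for a small $c$ that does not depend on $n_1$ or $n_2$.

Finally, $\nu\le2/n$ and $1/2-1/p\le1/6$. Therefore $\varepsilon_x\to0$ uniformly for $x=o(n^{1/2-1/p})$, which gives the last assertion. ∎

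### A.4. Proof of Proposition 2.2

This section is not needed for Theorem 2.1. Its constants may depend on the distributions.

Choose $q\in(p,3)$ with $1/2-1/q<p/2-1$. Choose $\gamma$ slightly larger than $1/2-1/q$, so that
$$
\gamma<(p/2-1)\wedge(1/6),\qquad 0<q\gamma+1-q/2<\gamma .
$$
Let $X_1$ and $-Y_1$ have the same reflected Pareto law of index $q$, standardized to mean 0 and variance 1. This law is bounded above, and $\mathbb P(X_1<-t)$ is of exact order $t^{-q}$ as $t\to\infty$. The $\xi_i$ are $2n$ independent copies of $X_1/\sqrt{2n}$.

Put $x=n^\gamma$, $z=x\{n/(n-1)\}^{1/2}$ and $D=z^qn^{1-q/2}$. Then $z^2-x^2\to0$, $D=o(z)$, and $D$ grows as a positive power of $n$. Let $u_i=z\xi_i$, $w_i=u_i-u_i^2/2$ and $\Lambda=\sum w_i$. Since $0<\widehat\sigma\le(z/x)V$ almost surely and $V\le(V^2+1)/2$,
$$
\mathbb P(\widehat U\ge x)\ge\mathbb P(\Lambda\ge z^2/2).
$$

Up to errors $O(u_i^2\wedge|u_i|^3)$, the variables $e^{w_i}$, $w_ie^{w_i}$, $w_i^2e^{w_i}$ and $|w_i|^3e^{w_i}$ equal $1+u_i$, $u_i+u_i^2/2$, $u_i^2$ and $0$, respectively. Also $\mathbb E(u_i^2\wedge|u_i|^3)=O(D/n)$.

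Consider the product measure with density $e^\Lambda/\mathbb Ee^\Lambda$. Under it, $\Lambda$ has mean $z^2/2+O(D)$ and variance $z^2+O(D)$, and the third absolute moments of the $w_i$ add up to $O(D)$. By the Berry–Esseen theorem, the event $\{0\le\Lambda-z^2/2\le1\}$ has probability at least $c/z$ under this measure for large $n$. Hence
$$
\mathbb P(\widehat U\ge x)\ge cz^{-1}e^{-z^2/2}\,\mathbb Ee^\Lambda\ge c'\{1-\Phi(x)\}\,\mathbb Ee^\Lambda .
$$

The function $f(u)=e^{u-u^2/2}-1-u$ is nonnegative for $u\le0$, at least 1 for $u\le-2$, and at least $-Cu^3$ for $u\ge0$. Thus $2n\,\mathbb Ef(u_1)\ge cD-Cz^3n^{-1/2}$, and the last term tends to zero. Since $\mathbb Ef(u_1)=O(D/n)\to0$, we obtain
$$
\mathbb Ee^\Lambda=\{1+\mathbb Ef(u_1)\}^{2n}\ge e^{cD/2}
$$
for large $n$. The proposition follows for any $0<\delta<q\gamma+1-q/2$. ∎
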